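\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\noindent{\it Proof. }\ignorespaces}{\qed}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}

\title{{\bf Short Proofs for Randomized Online Scheduling\\ of Intervals and Jobs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fung, Poon and Zheng showed that one random bit gives competitive ratio 2 for
several classes of weighted intervals, and ratio 3 for weighted equal length
jobs with restarts. They also showed that no random choice between two
deterministic algorithms has ratio below 2 on equal length intervals.
The last two results have long proofs, and we replace each by an argument of
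less than a page. For jobs, we fix a weight threshold and count within runs of
consecutive slots, so no charging scheme is needed. For the lower bound, the
adversary stops one increasing sequence of intervals at a suitable moment and
then releases at most two more intervals, so no multi-step construction is
needed. We also give a short potential argument for C-benevolent intervals.
All the theorems are proved from first principles, with the original algorithms
and constants. \\

\noindent
{\bf keywords}:
online scheduling; intervals; restarts; barely random algorithms;
lower bound; simplified proofs
\end{abstract}

\section{Introduction}

We consider two online problems on a single machine. In both, weighted jobs
arrive over time, and an algorithm earns the weight of each job that it
finishes by the deadline. In {\em interval scheduling} a job must be started
at the moment it arrives, and it is lost if it is aborted. In {\em job
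scheduling with restarts} a job may wait, and an aborted job may be run again
from scratch.

Throughout the paper, a {\em barely random} algorithm is one that tosses a
single, possibly biased, coin to decide which of two deterministic algorithms
to follow. Fung, Poon and Zheng \cite{FPZ12} found very simple algorithms of
this kind for both problems, and proved that their algorithm for equal length
intervals is the best of its kind. Our aim is to give proofs that are as simple
as the algorithms.

\paragraph{Types of instances.}
With arbitrary lengths and weights no constant ratio is possible
\cite{Woe94,CI98}. We treat the same classes as \cite{FPZ12}:
\begin{enumerate}
\item intervals or jobs of equal length;
\item monotone intervals, whose deadlines are ordered like their arrivals;
\item C-benevolent and D-benevolent intervals, whose weight is respectively
a convex increasing or a decreasing function of the length.
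\end{enumerate}

\subsection{Previous work}

Woeginger \cite{Woe94} proved that 4 is the best deterministic ratio for equal
length intervals. Randomized algorithms for various classes of intervals were
given in \cite{Sei98,ME04,FPZ08,EL10}. The ratio 2 of \cite{FPZ12} improved on
all of them. For equal length intervals, Epstein and Levin \cite{EL10} proved a
lower bound of $1+\ln 2$ for arbitrary randomized algorithms. For barely random
algorithms the lower bound of 2 was first proved for a fair coin
\cite{FPZ08}, and then for any coin \cite{FPZ12}. Yu and Jacobson \cite{YJ18}
obtained ratio 2 for the related problem of scheduling C-benevolent intervals
deterministically on two machines.

For equal length jobs without weights, Chrobak et al.\ \cite{CJST07} gave a
barely random $5/3$-competitive algorithm, and a deterministic
$3/2$-competitive algorithm with restarts. With weights and restarts, the ratio
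3 of \cite{FPZ12} is still the one quoted in recent work \cite{BKZ25,BHM26}.
We are not aware of a simpler proof of this bound, or of the lower bound for a
biased coin, than those in \cite{FPZ12}.

\subsection{Our results}

We prove all the theorems of \cite{FPZ12} at full strength. The main
contributions are the proofs of Theorems \ref{thm:jobs} and \ref{thm:lb}.
Table \ref{tab:proofs} compares the arguments.

\begin{table}[ht]
\centerline{
\begin{tabular}{|p{3.1cm}|p{6.1cm}|p{5.2cm}|} \hline
result & proof in \cite{FPZ12} & proof in this paper \\ \hline
ratio 3 for equal length jobs
 & three kinds of charges, and an iterative search that pairs bad slots with
   good ones (six lemmas)
 & one count for each weight threshold \\ \hline
lower bound of 2
 & a multi-step game, Woeginger's lemma on sequences, and a separate
   construction tuned to the bias (eight lemmas)
 & one sequence of intervals and at most two further intervals \\ \hline
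ratio 2 for C-benevolent intervals
 & an induction that merges and reshapes the optimal intervals
 & a telescoping potential \\ \hline
\end{tabular}}
\caption{The earlier proofs and the new ones}
\label{tab:proofs}
\end{table}

All the algorithms are from \cite{FPZ12}. So are the arguments for equal
length, monotone and D-benevolent intervals. These were already short, and we
include them only for completeness.

Splitting weights by thresholds is a standard device; in online scheduling it
appears as the zero-one principle of Azar and Richter \cite{AR04}. What is new
in Section \ref{sec:jobs} is the count that this splitting makes possible.
In Section \ref{sec:lb}, the increasing sequence of overlapping intervals is
Woeginger's \cite{Woe94}, and the closing moves of the adversary are those of
\cite[Lemmas 5.1, 5.2 and 5.4]{FPZ12}. What is new is the rule for stopping the
sequence, which makes these moves sufficient by themselves.
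Sections \ref{sec:intervals}, \ref{sec:jobs} and \ref{sec:lb} can be read
independently.

\section{Preliminaries}

An instance is a finite set of jobs. Job $J$ has arrival time $r(J)\ge0$,
length $p(J)>0$, deadline $d(J)\ge r(J)+p(J)$ and weight $w(J)\ge 0$.
It is an {\em interval} if $d(J)=r(J)+p(J)$, and we then identify it with
$[r(J),d(J))$. In an {\em equal length} instance all lengths are 1.

An instance of intervals is {\em monotone} if $r(I)<r(J)$ implies
$d(I)\le d(J)$. In the benevolent classes $w(J)=f(p(J))$, where $f(0)=0$ and
$f$ is positive elsewhere. The instance is {\em D-benevolent} if $f$ is
non-increasing on $(0,\infty)$. It is {\em C-benevolent} if $f$ is strictly
increasing and
\begin{equation}\label{eq:convex}
f(x)+f(y)\le f(x-\epsilon)+f(y+\epsilon)
\qquad\text{whenever } 0\le\epsilon\le x\le y .
\end{equation}

We write $w(X)$ for the total weight completed by an algorithm $X$, taking the
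expectation if $X$ is randomized. Let $\OPT$ be an optimal offline schedule; we
may assume that it aborts nothing. Then $X$ is {\em $c$-competitive} if
$w(\OPT)\le c\,w(X)$ on every instance.

Each algorithm in Sections \ref{sec:intervals} and \ref{sec:jobs} uses a fair
coin to choose between deterministic algorithms $A$ and $B$. It is therefore
$c$-competitive exactly when
\[
w(\OPT)\le \frac c2\,\bigl(w(A)+w(B)\bigr).
\]
The two algorithms share a sequence of consecutive half-open time {\em slots}
$s_1,s_2,\ldots$. The {\em owner} of an odd slot is $A$, and the owner of an
even slot is $B$. An algorithm {\em accepts} a job in a slot if it starts the
job in that slot and runs it without interruption to the end, which may lie
beyond the slot. An algorithm acts {\em greedily} if it starts an arriving job
whenever it is idle or the new job is heavier than its current one.

\section{Algorithms for Scheduling Intervals}\label{sec:intervals}

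\subsection{Equal Length Instances}

\paragraph{Algorithm $RAN$.}
Let $s_i=[i-1,i)$. The owner of a slot acts greedily during the slot. It then
finishes the interval it holds and waits for its next slot.

\begin{theorem}
On equal length intervals, $RAN$ is $2$-competitive.
\end{theorem}
\begin{proof}
The owner of a slot accepts a heaviest interval arriving in it, and $\OPT$
accepts at most one interval in it. Hence $w(\OPT)\le w(A)+w(B)$.
\end{proof}

\subsection{Monotone and D-benevolent Instances}

\paragraph{Algorithms $RAN$-$M$ and $RAN$-$D$.}
The slots are now defined online and grouped into phases, and their numbering
restarts in each phase. An arrival outside all earlier phases opens a new phase
and its first slot. The current slot has a provisional end $e$. Initially $e$
is the deadline of one of the intervals that arrive as the phase opens; in the
monotone case it is the earliest such deadline.

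In each slot the owner acts greedily, while the other algorithm continues with
the interval, if any, that it held at the end of the previous slot. One rule
overrides this:
\begin{quote}
If an interval $I$ with $d(I)<e$ arrives, both algorithms switch to $I$, and
$e$ becomes $d(I)$.
\end{quote}
The slot ends when time $e$ is reached. If the owner then holds an unfinished
interval, the next slot begins, with $e$ set to the deadline of that interval.
Otherwise the phase ends.

This is $RAN$-$D$. On a monotone instance the overriding rule never applies,
and the same description gives $RAN$-$M$.

\begin{theorem}
$RAN$-$M$ is $2$-competitive on monotone instances, and $RAN$-$D$ is
$2$-competitive on D-benevolent instances.
\end{theorem}
\begin{proof}
By construction, an interval held by the owner has deadline at least $e$, and
one held by the other algorithm has deadline exactly $e$. So an interval
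aborted by the overriding rule is longer than its replacement, and in a
D-benevolent instance it is no heavier. Thus no switch lowers the weight held.
It follows that, by the end of the next slot or of the phase, the owner of a
slot completes an interval at least as heavy as every arrival in that slot.
Different slots of one owner give different completed intervals.

No interval arriving in a slot ends before the slot does, so $\OPT$ accepts at
most one interval in each slot. Every arrival lies in a slot, and hence
$w(\OPT)\le w(A)+w(B)$.
\end{proof}

\subsection{C-benevolent Instances}

\paragraph{Algorithm $RAN$-$C$.}
Phases open as before. Let $I_0$ be a longest interval arriving as the phase
opens. Algorithm $B$ runs $I_0$, and $s_1=[r(I_0),d(I_0))$. For $i\ge1$, the
owner of $s_i$ acts greedily on the intervals that arrive in $s_i$ and have
deadline after the end of $s_i$. If there are none, the phase ends with $s_i$.
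Otherwise it accepts a longest one, $I_i$, which it completes during
$s_{i+1}=[d(I_{i-1}),d(I_i))$.

\paragraph{Competitive Analysis.}
We use convexity only through the following two-term form of Karamata's
inequality. (The general form is applied to C-benevolent weights in
\cite{BHM26}.)

\begin{lemma}\label{lem:convex}
If $0\le x,y\le z$, $a\ge0$ and $x+y\le z+a$, then $f(x)+f(y)\le f(z)+f(a)$.
\end{lemma}
\begin{proof}
Assume $x\le y$ and apply \eqref{eq:convex} with $\epsilon=\min\{x,z-y\}$.
Then $y+\epsilon\le z$ and $x-\epsilon=\max\{0,x+y-z\}\le a$, and $f$ is
increasing.
\end{proof}

\begin{theorem}
On C-benevolent instances, $RAN$-$C$ is $2$-competitive.
\end{theorem}
\begin{proof}
Consider a phase with slots $s_i=[t_{i-1},t_i)$ for $1\le i\le n$. Put
$W_i=w(I_i)+\cdots+w(I_{n-1})$ and $W_n=0$. Together, $A$ and $B$ gain $W_0$ in
this phase. Define
\[
\Phi(t)=f(t_i-t)+W_i \quad\text{for } t\in s_i,
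\qquad \Phi(t)=0\quad\text{for } t\ge t_n .
\]
Since $s_i\subseteq I_{i-1}$, we have $W_i\le\Phi\le W_{i-1}$ on $s_i$. So
$\Phi$ is non-increasing and takes values in $[0,W_0]$. We claim that every
interval $J$ arriving in the phase satisfies
\begin{equation}\label{eq:drop}
w(J)+\Phi(d(J))\le\Phi(r(J)).
\end{equation}
Let $J$ arrive in $s_i$ and put $a=t_i-r(J)$, so that $\Phi(r(J))=f(a)+W_i$.

If $d(J)\le t_i$, then $\Phi(d(J))\le f(a-p(J))+W_i$. Lemma \ref{lem:convex}
gives $f(p(J))+f(a-p(J))\le f(a)+f(0)$, and \eqref{eq:drop} follows.

If $d(J)>t_i$, then $I_i$ exists and $p(J)\le p(I_i)$. Put
$y=\max\{0,t_{i+1}-d(J)\}$, so that $\Phi(d(J))\le f(y)+W_{i+1}$. We have
$y\le t_{i+1}-t_i\le p(I_i)$. Also $p(J)+y\le p(I_i)+a$: this is clear if
$y=0$, and otherwise $p(J)+y=(t_{i+1}-t_i)+a$. Lemma \ref{lem:convex} now gives
$w(J)+f(y)\le w(I_i)+f(a)$, and \eqref{eq:drop} follows again.

The intervals of $\OPT$ that arrive in the phase are disjoint. By
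\eqref{eq:drop}, their total weight is at most the total decrease of $\Phi$,
which is at most $W_0$. Summing over the phases gives $w(\OPT)\le w(A)+w(B)$.
\end{proof}

\section{Algorithms for Equal Length Jobs}\label{sec:jobs}

\paragraph{Algorithm $RAN$-$J$.}
Let $s_i=[i-1,i)$. When a slot begins, its owner starts a heaviest job among
those that have arrived, that it has not completed, and that can still meet
their deadlines, if there is one. Ties are broken arbitrarily. It acts greedily
for the rest of the slot, then finishes the job it holds and waits for its next
slot. Thus it accepts at most one job in the slot.

\paragraph{Notations.}
A job $J$ is {\em available} in a slot if the slot meets $[r(J),d(J)-1]$, the
set of feasible starting times of $J$. The slots in which a job is available
are consecutive. A job available in a slot either is feasible when the slot
begins or arrives during it, and the weight held by the owner never falls
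during the slot. This gives the following property.
\begin{quote}
{\bf (G)} If $J$ is available in a slot, then the owner of the slot either has
accepted $J$ earlier, or accepts in this slot a job of weight at least $w(J)$.
\end{quote}

\paragraph{Competitive Analysis.}

\begin{theorem}\label{thm:jobs}
On equal length jobs with restarts, $RAN$-$J$ is $3$-competitive.
\end{theorem}
\begin{proof}
Fix $\theta>0$ and call a job {\em heavy} if its weight is at least $\theta$.
Call a slot {\em full} if its owner accepts a heavy job in it, and a {\em gap}
otherwise. Let $n$ be the number of full slots. We show that $\OPT$ completes
at most $3n/2$ heavy jobs. It starts at most one job in each slot, so it
suffices to show that it starts at most $n/2$ heavy jobs in gaps.

Divide the full slots into {\em runs}, that is, maximal sequences of
consecutive full slots. Each run is followed by a gap. {\em Mark} the slots of
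the run that have the same owner as this gap. Owners alternate and the last
slot of the run is unmarked, so at most half of each run is marked. Hence there
are at most $n/2$ marked slots.

Let $J$ be a heavy job that $\OPT$ starts in a gap $g$. By (G), the owner of
$g$ accepts $J$ before $g$. Let $s$ be the first slot in which either of $A$
and $B$ accepts $J$. Then $s$ is full. Let $g'$ be the gap that follows its
run, so that $s<g'\le g$. Since $J$ is available in $s$ and in $g$, it is
available in $g'$. By (G), the owner of $g'$ accepts $J$ before $g'$, and by
the choice of $s$ it does not do so before $s$. Therefore $J$ is accepted in a
marked slot of this run. At most one job is accepted in each marked slot, so
there are at most $n/2$ such jobs $J$.

Now let $N_X(\theta)$ be the number of jobs of weight at least $\theta$
completed by $X$. We have shown that
$N_{\OPT}(\theta)\le\frac32\bigl(N_A(\theta)+N_B(\theta)\bigr)$ for all
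$\theta>0$. Since $w(X)=\int_0^\infty N_X(\theta)\,d\theta$, integration gives
$w(\OPT)\le\frac32\bigl(w(A)+w(B)\bigr)$.
\end{proof}

The following example from \cite{FPZ12} shows that the analysis is tight. Take
unit weight intervals $[0,1)$ and $[1,2)$, and a job of weight $1+\epsilon$
with arrival time 0 and deadline 3. Each of $A$ and $B$ completes only the last
job, while $\OPT$ completes all three.

\section{Lower Bound for Equal Length Intervals}\label{sec:lb}

In this section $A$ and $B$ are arbitrary deterministic online algorithms, and
$\ALG$ follows $A$ with probability $\alpha$ and $B$ with probability
$1-\alpha$. We name them so that $\alpha\le1/2$.

\begin{theorem}\label{thm:lb}
For every integer $n\ge2$ there is an instance of equal length intervals on
which
\[
w(\OPT)\ge n \qquad\text{and}\qquad
2\,w(\ALG)\le\Bigl(1+\frac1n\Bigr)\,w(\OPT).
\]
Hence every barely random algorithm has competitive ratio at least $2$, even if
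an additive constant is allowed.
\end{theorem}

The same bound follows for monotone instances and for equal length jobs, since
both classes contain the equal length intervals.

\subsection{Constructing the Sequence of Intervals}

Let $N=n^2$. For $1\le j\le N$, let $I_j$ be the unit interval with arrival
time $j/N$ and weight $j$. All of these arrive before any of them ends.
A {\em probe at $j$} is a unit interval with arrival time
$1+(j-\frac12)/N$, just before $I_j$ ends. Any two probes overlap, and a probe
at $j$ overlaps every $I_k$ with $k\ge j$. It arrives after $I_{j-1}$ ends, so
if $I_1,\ldots,I_j$ and a probe at $j$ of weight $x$ have been released, then
\begin{equation}\label{eq:probe}
w(\OPT)\ge (j-1)+x .
\end{equation}
(For $j=1$ the probe alone gives this.)

The adversary releases $I_1,I_2,\ldots$ in turn and watches the less likely
algorithm $A$. {\em It stops the sequence as soon as $A$ starts some $I_j$ with
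$j\ge n$}, or after $I_N$ if this never happens. Let $a$ and $b$ be the indices
of the last intervals of the sequence started by $A$ and by $B$, with the index
taken to be 1 if the algorithm started none. Whatever is released afterwards,
$I_a$ is the only interval of the sequence that $A$ can complete, and $I_b$ is
the only one that $B$ can complete.

The adversary finds out what $A$ and $B$ do by simulating both. The instance it
builds therefore does not depend on the coin of $\ALG$.

\subsection{Proof of Theorem \ref{thm:lb}}

\paragraph{Case 1: $a\ge n$.}
Here $I_a$ is the last interval released, so $b\le a$ and $w(\OPT)\ge a\ge n$.
It suffices to force $2\,w(\ALG)\le w(\OPT)+1$. The adversary releases a probe
at $b$ of weight $a$. This probe overlaps both $I_a$ and $I_b$.

If $b=a$, or if $B$ does not start the probe, the instance ends. Then
$w(A)\le a$ and $w(B)\le b$. Using $\alpha\le1/2$, $b\le a$ and
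\eqref{eq:probe}, we get
\[
2\,w(\ALG)\le 2\alpha a+2(1-\alpha)b\le a+b\le w(\OPT)+1 .
\]

Otherwise $b<a$, and $B$ has given up $I_b$ by starting the probe. The
adversary ends the instance with a second probe, at $a$, also of weight $a$.
The only intervals that either algorithm can still complete are $I_a$ and the
two probes. They overlap pairwise and each has weight $a$. By \eqref{eq:probe},
\[
2\,w(\ALG)\le 2a\le w(\OPT)+1 .
\]

\paragraph{Case 2: $a<n$.}
Here the whole sequence has been released, so $w(\OPT)\ge N=n^2$. The adversary
ends the instance with a probe at $b$ of weight $b$. The probe overlaps $I_b$,
so $w(B)\le b$, while $w(A)\le a+b$. By \eqref{eq:probe}, $w(\OPT)\ge 2b-1$.
Therefore
\[
2\,w(\ALG)\le 2b+2\alpha a\le 2b+n-1\le w(\OPT)+n
\le\Bigl(1+\frac1n\Bigr)\,w(\OPT).
\]
This proves the theorem. \qed

\section{Conclusion}

We have given short, self-contained proofs of the results of Fung, Poon and
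Zheng. The ratio 3 for jobs holds because it holds separately at every weight
threshold. The lower bound of 2 needs only one increasing sequence and at most
two probes, whatever the bias of the coin.

The bounds themselves are unchanged. In particular, our adversary relies on
there being only two deterministic algorithms. It does not settle the
conjecture of \cite{FPZ12} that 2 is optimal among all randomized algorithms
for intervals.

\end{document}
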